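\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}

\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}

\begin{document}

\title{A short proof of the Bochkov--Petrov bounds\\
for the number of linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a poset with $n$ elements, let the largest union of $j$ antichains
have size $a_1+\ldots+a_j$, and let the largest union of $j$ chains have
size $c_1+\ldots+c_j$. Bochkov and Petrov proved that the number of
linear extensions lies between $\prod a_i!$ and $n!/\prod c_i!$.
We derive both bounds from one telescoping product. The proof is
self-contained and does not use Greene--Kleitman--Fomin duality.
Its place is taken by the observation that $m$ chains contain at most $m$
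maximal elements of the poset.
\end{abstract}

\section{Introduction}

Throughout, $\P$ is a poset with $n$ elements and $e(\P)$ is the number
of its linear extensions, with $e(\varnothing)=1$.

A partition of $\P$ into chains $C_i$ gives the bound
$e(\P)\leqslant n!/\prod|C_i|!$, and the partition into rank levels $A_i$
gives $e(\P)\geqslant\prod|A_i|!$; see \cite{MPP}. Bochkov and Petrov
\cite{BP} strengthened both estimates. Their result is discussed in the
survey \cite{CP} and is applied to the weak Bruhat order in \cite{B+}.

To state it, define the \emph{antichain parameters} $a_1,a_2,\ldots$ and
the \emph{chain parameters} $c_1,c_2,\ldots$ of $\P$ by
\begin{align*}
a_1+\ldots+a_j&=\max\{|F|: F\subseteq\P\text{ is a union of $j$ antichains}\},\\
c_1+\ldots+c_j&=\max\{|F|: F\subseteq\P\text{ is a union of $j$ chains}\},
\end{align*}
where empty chains and antichains are allowed. The
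Greene--Kleitman--Fomin theorem \cite{GK,G,F} says that these two
sequences are weakly decreasing and form conjugate partitions of $n$.
We need only that they are weakly decreasing. The short standard proof of
this fact is recalled in Section~\ref{mono}, so that nothing below
depends on a citation.

\begin{theorem}[Bochkov and Petrov \cite{BP}]
Every finite poset satisfies
\begin{equation}\label{main}
\prod_i a_i!\leqslant e(\P)\leqslant \frac{n!}{\prod_i c_i!}.
\end{equation}
\end{theorem}

The only earlier proof we know is the one in \cite{BP}, and we keep its
scheme of induction by deleting one element. In \cite{BP} the effect of a
deletion is controlled by Karamata's inequality and two propositions on
majorization. The upper bound also needs a special enumeration of the
maximal elements. It is built step by step, by contracting the poset and
applying the duality between chain and antichain families. Here a single
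lemma, common to both bounds, replaces the majorization theory, and a
one-line double count replaces the enumeration.

We shall use the recurrence
\begin{equation}\label{rec}
e(\P)=\sum_{x\in M}e(\P-x)\qquad(n\geqslant1),
\end{equation}
where $M$ always denotes the set of maximal elements of $\P$. It sorts
the linear extensions by their last element.

\section{Deletion lemma}

For a partition $\lambda=(\lambda_1\geqslant\lambda_2\geqslant\ldots)$ let
$$t_k(\lambda)=\sum_i\max(\lambda_i-k+1,0)$$
be the number of cells in the columns $k,k+1,\ldots$ of its Young diagram.
Writing each factor $p$ of each factorial as
$\frac21\cdot\frac32\cdots\frac p{p-1}$ gives
\begin{equation}\label{prod}
\prod_i\lambda_i!=\prod_{k\geqslant2}\Bigl(\frac k{k-1}\Bigr)^{t_k(\lambda)}.
\end{equation}
This is the familiar summation by parts that also lies behind Karamata's
inequality.

\begin{lemma}\label{del}
Let $\lambda$ be the sequence of chain parameters of $\P$. For
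$k=1,\ldots,\lambda_1$ put $m_k=|\{i:\lambda_i\geqslant k\}|$ and fix a
largest union $F_k$ of $m_k$ chains. For $x\in\P$ let $N(x)$ be the number
of indices $k$ with $x\in F_k$. Then the chain parameters $\mu$ of $\P-x$
satisfy
$$\prod_i\lambda_i!\leqslant N(x)\prod_i\mu_i!.$$
The same holds with ``chain'' replaced by ``antichain'' throughout.
\end{lemma}

\begin{proof}
The set $F_k\setminus\{x\}$ is a union of $m_k$ chains (or antichains) of
$\P-x$. Hence
\begin{align*}
t_k(\lambda)&=\sum_{i\leqslant m_k}(\lambda_i-k+1)=|F_k|-(k-1)m_k,\\
t_k(\mu)&\geqslant\sum_{i\leqslant m_k}(\mu_i-k+1)
\geqslant|F_k\setminus\{x\}|-(k-1)m_k.
\end{align*}
So $t_k(\lambda)-t_k(\mu)$ is at most $1$ if $x\in F_k$, and at most $0$
for all other $k$ (for $k>\lambda_1$, because $t_k(\lambda)=0$). Since
$F_1=\P$, the indices $k$ with $x\in F_k$ can be listed as
$1=k_1<k_2<\ldots<k_{N(x)}$. Now $k_j\geqslant j$, and \eqref{prod} gives
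\[
\frac{\prod_i\lambda_i!}{\prod_i\mu_i!}
\leqslant\prod_{j=2}^{N(x)}\frac{k_j}{k_j-1}
\leqslant\prod_{j=2}^{N(x)}\frac{j}{j-1}=N(x).\qedhere
\]
\end{proof}

\section{Lower bound}

As in \cite{BP}, we use the inequality
\begin{equation}\label{anti}
\sum_{x\in A}e(\P-x)\leqslant e(\P)
\qquad\text{for every antichain }A\subseteq\P.
\end{equation}
It is due to Edelman, Hibi and Stanley \cite{EHS} and to Stachowiak
\cite{St}; see also Sidorenko \cite{Si}. The proofs in \cite{EHS,BP} use
promotion, whereas Stachowiak argues by induction (see
\cite[\S3.3]{CP}). We also use induction, and claim no novelty for this
step.

\begin{proof}[Proof of \eqref{anti}]
The case $n\leqslant1$ is clear, so let $n\geqslant2$. For $y\in M$ define
$A_y\subseteq\P-y$ as follows. If $y\notin A$, put $A_y=A$. If $y\in A$,
replace $y$ in $A$ by all elements that have $y$, and nothing else,
strictly above them. These new elements are maximal in $\P-y$, and, being
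below $y$, they lie above no element of $A$. So $A_y$ is an antichain in
both cases.

By \eqref{rec}, the left side of \eqref{anti} is the sum of $e(\P-x-z)$
over all $x\in A$ and all $z$ maximal in $\P-x$. If $z\in M$, rename
$(z,x)$ as $(y,u)$. Otherwise $x$ is the only element strictly above $z$,
so $x\in M$, and we rename $(x,z)$ as $(y,u)$. Each pair with $y\in M$ and
$u\in A_y$ arises exactly once: from the first case if $u\in A$, and from
the second if $u\notin A$. By induction and \eqref{rec},
\[
\sum_{x\in A}e(\P-x)=\sum_{y\in M}\sum_{u\in A_y}e(\P-y-u)
\leqslant\sum_{y\in M}e(\P-y)=e(\P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{main}]
We use induction on $n$, starting from the empty poset. Apply
Lemma~\ref{del} to antichains, and note that $N(x)\leqslant a_1$, since
there are only $a_1$ indices $k$. Take an antichain $A$ of size $a_1$.
By \eqref{anti}, the induction hypothesis and the lemma,
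\[
e(\P)\geqslant\sum_{x\in A}e(\P-x)
\geqslant\sum_{x\in A}\frac{\prod_i a_i!}{N(x)}
\geqslant\prod_i a_i!.\qedhere
\]
\end{proof}

\begin{corollary*}[\cite{BP}]
Any partition of $\P$ into antichains with sizes
$b_1\geqslant b_2\geqslant\ldots$ gives $e(\P)\geqslant\prod_i b_i!$.
\end{corollary*}

\begin{proof}
Fix $k$ and put $m=|\{i:b_i\geqslant k\}|$. Then
$$t_k(b)=\sum_{i\leqslant m}(b_i-k+1)
\leqslant\sum_{i\leqslant m}(a_i-k+1)\leqslant t_k(a).$$
So $\prod_i b_i!\leqslant\prod_i a_i!\leqslant e(\P)$ by \eqref{prod} and
the bound just proved.
\end{proof}

\section{Upper bound}

\begin{proof}[Proof of the upper bound in \eqref{main}]
Again we use induction, starting from the empty poset. Apply
Lemma~\ref{del} to chains. A chain contains at most one element of $M$, so
$$\sum_{x\in M}N(x)=\sum_k|F_k\cap M|\leqslant\sum_k m_k=n.$$
By \eqref{rec}, the induction hypothesis and the lemma,
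\[
e(\P)=\sum_{x\in M}e(\P-x)
\leqslant\sum_{x\in M}\frac{(n-1)!\,N(x)}{\prod_i c_i!}
\leqslant\frac{n!}{\prod_i c_i!}.\qedhere
\]
\end{proof}

\section{Monotonicity of the parameters}\label{mono}

The theorem is now proved, if one takes for granted, as \cite{BP} does,
that the parameters are weakly decreasing. This section is included only
to show that no duality is concealed in that fact. The devices are
standard: replication of elements \cite{L}, the encoding of chains by
matchings \cite{Fu}, and augmenting paths, as in the flow proofs
\cite{F,Fr}.

\begin{proposition}[\cite{GK,G}]
For every $j\geqslant1$ we have $a_j\geqslant a_{j+1}$ and
$c_j\geqslant c_{j+1}$.
\end{proposition}

\begin{proof}
Let $s_j$ be the sum of the first $j$ parameters of the kind considered.
We must show that $s_{j-1}+s_{j+1}\leqslant2s_j$.

\emph{Antichains.} Let $U$ and $V$ be largest unions of $j-1$ and $j+1$
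antichains. In $U\cup V$ replace each element of $U\cap V$ by a
two-element chain. The resulting poset $\Q$ has $s_{j-1}+s_{j+1}$
elements, and its chains have at most $2j$ elements. The \emph{level} of
$q\in\Q$ is the size of a longest chain with top $q$. There are at most
$2j$ levels, each is an antichain, and the two copies of a doubled element
lie on consecutive levels. Thus the odd levels map injectively onto a
union of $j$ antichains of $\P$, and so do the even levels. Hence
$|\Q|\leqslant2s_j$.

\emph{Chains.} We may assume $j<n$, since otherwise $c_{j+1}=0$. Form the
bipartite graph on $\P$ and a copy $\P'$ with an edge $xy'$ whenever
$x\leqslant y$, and call the edges $xx'$ \emph{loops}. For
$0\leqslant r\leqslant n$, matchings with $n-r$ edges correspond to
families of $r$ disjoint nonempty chains: the loops mark the uncovered
elements, and the other edges join consecutive elements of the chains.
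So the least number of loops in such a matching is $n-s_r$. Take
matchings attaining this minimum for $r=j-1$ and $r=j+1$. The first is
larger, so some component of their symmetric difference is a path with
one more edge from the first than from the second. Exchanging the edges
along this path yields two matchings with $n-j$ edges each, and keeps the
total number of loops. Hence
$2(n-s_j)\leqslant(n-s_{j-1})+(n-s_{j+1})$.
\end{proof}

\end{document}
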